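\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{sp}
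\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Whitham equations for quasi-periodic lattice waves]{Spectral validation of the Whitham equations for quasi-periodic waves of lattice dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kabil and Rodrigues proved that a traveling wave of a one-dimensional lattice, whose period is a whole number of sites, can be spectrally stable only if its Whitham system is weakly hyperbolic. We prove this implication in the presence of small divisors. It holds for nondegenerate waves with any number of phases, on lattices of any dimension, in continuous or discrete time, for almost all wavenumbers and frequencies. We also show that spectral stability passes to the modulation systems of every order, and that solutions of the linearized Whitham system are shadowed by exact solutions of the linearized lattice system. Neither smallness nor reducibility is assumed. As there is no isolated eigenvalue to perturb, we use a determinant argument, which shows that a spectrally stable evolution is polynomially bounded off subspaces of small density. Periodic traveling waves in continuous time are covered for every real wavenumber.
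\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of extended systems often look locally like a regular wavetrain whose parameters drift slowly. Whitham's averaging method \cite{Whitham} predicts that the drift obeys a first-order system of conservation laws, that long disturbances travel with the velocities of this system, and that the wavetrain is unstable when the system is not hyperbolic. We study these predictions for lattice dynamical systems, near waves
\[
U_j(t)=u(Kj+\omega t),\qquad j\in\Z^n,
\]
whose profile $u$ is a smooth function of $\nu$ angles. Time may be continuous, as for chains of oscillators, or discrete, as for explicit numerical schemes.

For periodic waves of partial differential equations, the spectral form of the predictions is well established \cite{Serre,DSSS,BNR,CMP}. On lattices it is due to Kabil and Rodrigues \cite{KR}. For three classes of systems in continuous time, with $n=\nu=1$, $\omega\ne0$ and $1/K$ an integer, they expand the critical Floquet multipliers in terms of the Whitham speeds. They deduce that weak hyperbolicity is necessary for spectral stability, and they leave general periods open. Bloch-type operators for periodic lattice waves also appear in the work of Hupkes and Sandstede on reaction-diffusion lattices \cite{HS} and in the master stability curves of \cite{RG,GRY}.

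With one phase, continuous time and $\omega\neq0$, the linearized profile operator has compact resolvent whatever the period. An irrational wavenumber is then a mild difficulty. The situation changes with a second phase, or when time is discrete, because small divisors appear. Multiphase modulation equations were derived formally in \cite{AB}. They have been analyzed when integrability \cite{FFM} or symmetry \cite{BR} removes the small divisors, and the quasi-periodic lattice waves of \cite{GRY} are studied through a rotating-wave approximation. We know of no general spectral validation when small divisors are present.

The obstruction is the following. For typical $(K,\omega)$ the spectrum of each Bloch symbol of the evolution is invariant under rotations and independent of the Floquet exponent. So there is no critical eigenvalue to follow. One can still construct growing approximate modes, but the operators are not normal, and approximate eigenvalues need not be close to the spectrum.

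Our main result, Theorem~\ref{t:main}, overcomes this obstruction. It uses a nondegeneracy assumption \eqref{A}, which says that the linearized profile equation is solvable in $C^\infty$, and a Diophantine condition \eqref{D} of full measure. Under these assumptions, \emph{a wave whose Whitham system is not weakly hyperbolic is exponentially unstable}. The same is true if an instability shows up at any higher order of the modulation expansion, as the Eckhaus instability does. For a spectrally stable wave, solutions of the linearized Whitham system are shadowed by exact linearized solutions. We make no assumption on the rest of the neutral spectrum, so dissipative and Hamiltonian systems are treated together. For periodic traveling waves no arithmetic condition is needed, and Theorem~\ref{t:periodic} gives exact eigenvalue expansions for every period. For all remaining $(K,\omega)$, standing waves included, we obtain growth faster than any polynomial, but not exponential growth.

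The proof has three steps. First we turn \eqref{A} into a power bound on the density of small singular values of the linearized space-time operator. The use of real algebraic geometry at this point follows an idea familiar from Bourgain's work \cite{Bourgain}. Next, spectral stability forces the Fuglede--Kadison determinant of this operator to equal one. The link between such determinants and Lyapunov exponents is explained by Deninger \cite{Deninger}, and our argument is modeled on the theory of outer operators \cite{BL}. Together with the first step, it improves subexponential growth in norm to polynomial growth in a tracial quasi-norm. Finally, this weak bound suffices to control approximate modes, because they come in families of positive density.

Section~\ref{s:formal} introduces the waves and their averaged equations. Section~\ref{s:framework} contains the first two steps and the construction of approximate modes. The theorems are stated and proved in Section~\ref{s:validation}. Section~\ref{s:conclusion} gives an example and discusses what remains open.

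\medskip
\noindent\textbf{Notation.} We set $\T=\R/\Z$. Integrals over tori use the normalized Haar measure. For functions on $\T^\nu$ we write $T_yv=v(\cdot+y)$ and $\psi\cdot\partial=\sum_a\psi_a\partial_{\theta_a}$. For $p\in\Z^\nu$, $|p|$ is the maximum norm and $\chi_p(\theta)=\ee^{2\pi\ii p\cdot\theta}$. The projector on the Fourier modes $|p|\le N$ is $\Pi_N$, and $X_{pp'}$ are the blocks of an operator $X$ in the Fourier basis. The symbol $\|\cdot\|$ denotes the norm of $L^2(\T^\nu)$ or an operator norm, and $\spec$ denotes the spectrum.

\section{Formal derivation of the averaged system}\label{s:formal}

\subsection{Waves}

Let $\mathcal R\subset\Z^n$ be finite and let $F$ be smooth. We consider, for $U_j(t)\in\R^d$, either of the systems
\begin{equation}\label{e:system}
\frac{\dd}{\dd t}U_j=F\big((U_{j+l})_{l\in\mathcal R}\big)
\qquad\text{or}\qquad
U_j(t+1)=F\big((U_{j+l}(t))_{l\in\mathcal R}\big).
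\end{equation}
Some components of $U_j$ may be angles. A \emph{wave} with $\nu\ge1$ phases consists of a real $\nu\times n$ matrix $K$, a vector $\omega\in\R^\nu$ and a smooth profile $u$ on $\T^\nu$ that solves, respectively,
\begin{equation}\label{e:profile}
\omega\cdot\partial u=F\big((T_{Kl}u)_l\big)
\qquad\text{or}\qquad
u=T_{-\omega}F\big((T_{Kl}u)_l\big).
\end{equation}
It generates the solutions $u(\theta+Kj+\omega t)$, $\theta\in\T^\nu$. We fix a wave from now on.

Let $F_l(\theta)$ be the differential of $F$ with respect to $U_l$ along the profile. For $\xi\in\R^n$ set $\cA_\xi=\sum_l\ee^{\ii\xi\cdot l}F_l\,T_{Kl}$ and
\begin{equation}\label{e:symbols}
\begin{array}{lll}
\cL_\xi=\cA_\xi-\omega\cdot\partial,&\quad\cS_\xi=\ee^{\cL_\xi}&\quad\text{in continuous time},\\[2pt]
\cL_\xi=T_{-\omega}\cA_\xi-I,&\quad\cS_\xi=I+\cL_\xi&\quad\text{in discrete time}.
\end{array}
\end{equation}
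We omit the index $\xi$ when it is zero. Thus $\cL$ is the linearization of \eqref{e:profile}, and $\cL\,\partial_{\theta_a}u=0$.

Space-time frequencies $z=(\xi,\sigma)$ belong to $\cZ=(\R/2\pi\Z)^n\times\R$ in continuous time, and to $\cZ=(\R/2\pi\Z)^{n+1}$ in discrete time. Those of the wave are the points
\[
\gamma_p=2\pi\,(K^{T}p,\ \omega\cdot p)\in\cZ,\qquad p\in\Z^\nu.
\]
Our arithmetic condition is that they fill $\cZ$ at a polynomial rate:
\begin{equation}\label{D}\tag{D}
\begin{array}{l}
\text{There is $r_0\ge1$ such that, for all large $R$, every $(\xi,\sigma)\in\cZ$ with $|\sigma|\le R$}\\
\text{lies within distance $1/R$ of some $\gamma_p$ with $|p|\le R^{r_0}$.}
\end{array}
\end{equation}

\begin{remark}\label{r:ae}
Condition \eqref{D} holds for almost every $(K,\omega)$ if time is discrete, or if time is continuous and $\nu\ge2$. Indeed, almost every $y\in\R^{n+1}$ is Diophantine, that is, $\dist(k\cdot y,\Z)\ge c|k|^{-C}$ for all nonzero $k\in\Z^{n+1}$. By the Erd\H os--Tur\'an--Koksma inequality, the first $R^{C'}$ multiples of such a $y$ are $1/R$-dense modulo $\Z^{n+1}$. Let $K_a$ denote the rows of $K$. In discrete time it is enough that $(K_1,\omega_1)$ be Diophantine. In continuous time it is enough that $(K_1-sK_2,s)$ be Diophantine, where $s=\omega_1/\omega_2$. This is because, for $p=(p_1,p_2,0,\dots,0)$ and $x=p_1s+p_2$, one has $\gamma_p=2\pi\,(p_1(K_1-sK_2)+xK_2,\ \omega_2x)$.
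\end{remark}

\subsection{Conservation laws}

We allow $m\ge0$ conservation laws. Their density $\rho$ and fluxes $q^1,\dots,q^n$ are smooth $\R^m$-valued functions of $(U_l,\partial_\theta U_l)_{l\in\mathcal R}$. For a family $U^\theta$ that depends smoothly on $\theta\in\T^\nu$, write
\[
[\rho]_j=\int_{\T^\nu}\rho\big((U^\theta_{j+l},\partial_\theta U^\theta_{j+l})_{l}\big)\,\dd\theta,
\]
and likewise for $q^b$. We require that all such families of solutions satisfy
\begin{equation}\label{e:law}
\partial_t[\rho]_j+\sum_{b=1}^n\big([q^b]_j-[q^b]_{j-e_b}\big)=0.
\end{equation}
Here $(e_b)$ is the canonical basis, and $\partial_t$ is the forward difference in discrete time. Every local conservation law qualifies, so the three classes of \cite{KR} are included. The dependence on $\partial_\theta U$ makes room for wave actions in the sense of Hayes \cite{Hayes}, which multiphase Hamiltonian waves require. For a canonical chain with $U_j=(x_j,y_j)$ and energy $\sum_jh(U_j,U_{j+1})$, these are $\rho=y_0\cdot\partial_{\theta_a}x_0$, with flux $q=-\nabla_2h(U_0,U_1)\cdot\partial_{\theta_a}U_1$.

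Let $M$ and $Q=(Q^1,\dots,Q^n)$ be the values of $[\rho]$ and $[q]$ on the wave. If $\rho_l$ and $\rho_l'$ are the differentials of $\rho$ with respect to $U_l$ and $\partial_\theta U_l$ along the profile, set
\[
\ell_\xi(v)=\sum_l\ee^{\ii\xi\cdot l}\int_{\T^\nu}\big(\rho_l\,T_{Kl}v+\rho_l'\,T_{Kl}\partial_\theta v\big).
\]
Define $\fq_\xi=(\fq^1_\xi,\dots,\fq^n_\xi)$ from $q$ in the same way. We linearize \eqref{e:law} at $t=0$ in the direction $\ee^{\ii\xi\cdot j}v(\theta+Kj)$. This gives, for smooth $v$,
\begin{equation}\label{e:key}
\ell_\xi(\cL_\xi v)=-\sum_b\big(1-\ee^{-\ii\xi_b}\big)\,\fq^b_\xi(v).
\end{equation}
Each of $X=\cL,\ell,\fq$ vanishes on the functions $\partial_{\theta_a}u$. Hence
\begin{equation}\label{e:prime}
X_\xi(\psi\cdot\partial u)=X'[\ii\psi\otimes\xi]+O(|\xi|^2|\psi|),\qquad
X'[\dot K]:=-\ii\sum_{a,b}\dot K_{ab}\,\partial_{\xi_b}X_\xi\big|_{\xi=0}(\partial_{\theta_a}u).
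\end{equation}
From \eqref{e:key} we get $\ell\circ\cL=0$ and, with \eqref{e:prime}, $\ell(\cL'[\dot K])=0$.

\subsection{The Whitham system}

Suppose for a moment that the waves form a family $u^{K,M}$. Put $(T,X)=(\eps t,\eps j)$ and insert the ansatz $U_j(t)\approx u^{\nabla\phi,M}(\theta+\phi(T,X)/\eps)$ in \eqref{e:system} and \eqref{e:law}. At leading order one finds the Whitham system
\begin{equation}\label{e:whitham}
\partial_T\phi=\omega(\nabla\phi,M),\qquad\partial_TM+\operatorname{div}Q(\nabla\phi,M)=0,
\end{equation}
which is of first order in $(K,M)=(\nabla\phi,M)$. Tangent vectors to the family satisfy
\begin{equation}\label{e:tangent}
\cL\dot u-\dot\omega\cdot\partial u=-\cL'[\dot K],\qquad
\ell(\dot u)=\dot M-\ell'[\dot K],\qquad
\dot Q=\fq(\dot u)+\fq'[\dot K].
\end{equation}

With small divisors, a family can be expected only over a Cantor set of parameters. We therefore state nondegeneracy at the linear level:
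\begin{equation}\label{A}\tag{A}
\begin{array}{l}
\text{For all $f\in C^\infty(\T^\nu;\C^d)$ with $\ell(f)=0$ and all $\dot M\in\C^m$, the system}\\
\qquad\qquad\cL v-\dot\omega\cdot\partial u=f,\qquad\ell(v)=\dot M\\
\text{has a solution $(v,\dot\omega)\in C^\infty\times\C^\nu$, unique up to adding some $\psi\cdot\partial u$ to $v$.}
\end{array}
\end{equation}
For a nonconstant periodic traveling wave in continuous time, \eqref{A} means that $\ell$ has rank $m$ and that $0$ is an eigenvalue of $\cL$ of algebraic multiplicity $m+1$. This follows from the hypothesis used in \cite[Section~3.3]{KR}.

Under \eqref{A} the functions $\partial_{\theta_a}u$ are independent. Let $\varpi(v)\in\C^\nu$ be the coordinates of the orthogonal projection of $v$ on their span. With the normalization $\varpi(\dot u)=0$, system \eqref{e:tangent} defines linear maps $\dot u[\dot K,\dot M]$, $\dot\omega[\dot K,\dot M]$ and $\dot Q[\dot K,\dot M]$. The last two are the differentials of $\omega$ and $Q$ along any differentiable family through the wave. The linearization of \eqref{e:whitham} is thus
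\begin{equation}\label{e:linW}
\partial_T\psi=\dot\omega[\nabla\psi,\dot M],\qquad\partial_T\dot M+\operatorname{div}\dot Q[\nabla\psi,\dot M]=0,
\end{equation}
and its Fourier symbol is
\[
\cW(\eta)(\psi,\dot M)=\big(\dot\omega[\ii\psi\otimes\eta,\dot M],\ -\ii\eta\cdot\dot Q[\ii\psi\otimes\eta,\dot M]\big).
\]
The \emph{characteristic speeds} in the direction of a unit vector $e$ are the eigenvalues of $\ii\cW(e)$. This matrix is real in the coordinates $(\ii\psi,\dot M)$. The Whitham system is \emph{weakly hyperbolic} at the wave if all speeds are real, in every direction.

\section{Analytic framework}\label{s:framework}

\subsection{Bloch transform and stability}

Let $S^\theta(t)$ be the evolution on $\ell^2(\Z^n;\C^d)$, from time $0$ to time $t\geq0$, of the linearization of \eqref{e:system} about $u(\theta+Kj+\omega t)$. We call the wave \emph{spectrally stable} if
\[
\lim_{t\to\infty}\frac1t\log\sup_\theta\|S^\theta(t)\|\le0.
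\]
Otherwise, by submultiplicativity, the supremum is at least $\ee^{ct}$ for some $c>0$ and all $t$, and the wave is \emph{exponentially unstable}. The norm $\|S^\theta(t)\|$ is continuous in $\theta$ and invariant under $\theta\mapsto\theta+Kj$. So for almost every $K$ the supremum is superfluous.

As in the direct integral form of Aubry duality \cite{GJLS}, we treat all phases at once. For each $t$, the formula
\begin{equation}\label{e:bloch}
V^\theta_j(t)=\int\ee^{\ii\xi\cdot j}\,\check V_t(\xi)(\theta+Kj+\omega t)\,\dd\xi
\end{equation}
identifies $L^2(\T^\nu;\ell^2)$ unitarily with $L^2((\R/2\pi\Z)^n;L^2(\T^\nu))$. The linearized evolution becomes $\check V_t(\xi)=\cS_\xi^t\check V_0(\xi)$. In particular $\sup_\theta\|S^\theta(t)\|=\sup_\xi\|\cS^t_\xi\|$.

\subsection{A trace on Bloch symbols}

Let $\cM$ be the von Neumann algebra of bounded measurable families $X(z)$, $z\in(\R/2\pi\Z)^{n+1}$, of operators on $L^2(\T^\nu;\C^d)$ such that
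\begin{equation}\label{e:cov}
\chi_{-p}\,X(z)\,\chi_p=X(z+\gamma_p),\qquad p\in\Z^\nu.
\end{equation}
By \eqref{e:cov} and the invariance of the Haar measure,
\[
\tau(X)=\int\tr X(z)_{00}\,\dd z
\]
is a faithful normal finite trace on $\cM$. The trace of a projector measures the density of its range. Families acting between spaces with different numbers of components are regarded as blocks of square ones.

Set $\|X\|_\beta=\tau(|X|^\beta)^{1/\beta}$, where $|X|=(X^*X)^{1/2}$. For $0<\beta\le1$ we use the standard inequalities \cite{FK}
\begin{equation}\label{e:quasi}
\|X+Y\|_\beta^\beta\le\|X\|_\beta^\beta+\|Y\|_\beta^\beta,\qquad
\|YXY'\|_\beta\le\|Y\|\,\|X\|_\beta\,\|Y'\|.
\end{equation}

The families
\[
\cS(z)=\ee^{-\ii\sigma}\cS_\xi,\qquad\cU(z)=\ee^{-\ii\sigma}T_{-\omega}
\]
belong to $\cM$, and $\cU$ is unitary. Spectral stability means that $\cS$ has spectral radius at most one. Translation in $\sigma$ is a trace-preserving automorphism of $\cM$, which multiplies $\cS$ by an arbitrary number of modulus one. In particular $\tau(\cS^t)=0$ for all integers $t\ge1$.

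Let $\xi\mapsto\varphi(\xi)$ be a bounded measurable map from $(\R/2\pi\Z)^n$ to matrix-valued functions in $H^{\nu+1}(\T^\nu)$. We define $\Op(\varphi)\in\cM$ by
\[
\Op(\varphi)(z)(\chi_pw)=\chi_p\,\varphi(\xi+2\pi K^Tp)\,w
\]
for constant vectors $w$. Summing over diagonals gives the first of the following properties, and the other two follow from the definitions:
\begin{equation}\label{e:Op}
\begin{gathered}
\|\Op(\varphi)\|\le C\sup_\xi\|\varphi(\xi)\|_{H^{\nu+1}},\qquad
\|\Op(\varphi)\|_2^2=\int\|\varphi(\xi)\|^2\,\dd\xi,\\
\cS\Op(\varphi)=\Op(\cS_\xi\varphi)\,\cU.
\end{gathered}
\end{equation}

\subsection{Small singular values}

Assumption \eqref{A} concerns only the frequency $z=0$. Covariance and \eqref{D} spread this information over all frequencies.

\begin{proposition}\label{p:wegner}
Assume \eqref{A} and \eqref{D}. There are $C>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{e:wegner}
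\tau\big(\one_{[0,\delta]}(|I-\cS|)\big)\le C\delta^\alpha,\qquad\delta>0.
\end{equation}
\end{proposition}

\begin{proof}
Put $H=I-\cS$. For $z\in\cZ$, let $P(z)=\cL_\xi-\ii\sigma$ in continuous time and $P(z)=-H(z)$ in discrete time. In both cases $P(0)=\cL$, and $P$ obeys \eqref{e:cov} on $\cZ$. Set
\[
s_N(z)=\min\big\{\|P(z)w\|:\ w\in\Ran\Pi_N,\ \|w\|=1\big\}.
\]
The blocks $X_{pp'}$ of $\cA_\xi$, of $\cS_\xi$ and, in continuous time, of $\ee^{t\cL_\xi}$ with $|t|\le1$ decay faster than any power of $|p-p'|$, uniformly. Indeed, covariance reduces this to $p'=0$, and these operators are uniformly bounded on each Sobolev space. Throughout the proof $N$ is large.

\smallskip
\emph{Step 1: the frequencies of the wave.} By \eqref{A}, the operator $\cL$ on the Fr\'echet space $C^\infty$ has a finite-dimensional kernel and a range of finite codimension. The range is therefore closed, and the open mapping theorem gives $r\ge1$ such that
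\[
\dist_{L^2}(v,\ker\cL)\le C\|\cL v\|_{H^r},\qquad v\in C^\infty.
\]
For a suitable fixed $N_0$, the left side is at least $\|v\|/2$ whenever $\Pi_{N_0}v=0$. If moreover $v\in\Ran\Pi_R$, we split $\cL v$ with $\Pi_{2R}$ and use off-diagonal decay to get
\[
\|v\|\le CR^r\|\cL v\|+CR^{-1}\|v\|.
\]
Take $v=\chi_pw$ with $w\in\Ran\Pi_N$, and $R=2|p|$. Covariance yields
\begin{equation}\label{e:orbit}
s_N(\gamma_p)\ge c|p|^{-r},\qquad|p|\ge2N.
\end{equation}

\smallskip
\emph{Step 2: most frequencies.} Let $R=N^{\nu+2}$ and $A=(\nu+2)r_0r+1$. We claim that
\[
\mathcal B=\{z\in\cZ:\ s_{2N}(z)\le N^{-A}\}
\]
has measure $O(1/N)$. Note that $|\sigma|\le CN$ on $\mathcal B$. Consider the real function
\[
g(z)=\det\big(\Pi_{2N}P(z)^*P(z)\Pi_{2N}-N^{-2A}\big),
\]
the determinant being taken on $\Ran\Pi_{2N}$. By \eqref{e:orbit}, $s_{2N}(\gamma_p)>N^{-A}$ when $4N\le|p|\le R^{r_0}$. In particular $g\not\equiv0$. By \eqref{D} and the intermediate value theorem, each point of $\mathcal B$ lies within $1/R$ of a zero of $g$, or of one of the $O(N^\nu)$ points $\gamma_p$ with $|p|<4N$.

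The function $g$ is a trigonometric polynomial in the angular variables and, in continuous time, a polynomial in $\sigma$. Its degree is $O(N^\nu)$. Cover $\{|\sigma|\le CN\}$ by $O(N)$ charts of unit size. In each chart, half-angle substitutions turn $g$, up to a positive factor, into a real polynomial of degree $O(N^\nu)$. We now use Wongkew's theorem \cite{Wongkew}: in a unit cube, the $h$-neighborhood of the zero set of a nonzero real polynomial of degree at most $D\le1/h$ has measure at most $CDh$, where $C$ depends only on the dimension. Hence
\[
|\mathcal B|\le CN^{\nu+1}R^{-1}+CN^\nu R^{-n-1}\le C/N.
\]

\smallskip
\emph{Step 3: the time-one map.} Call $z\in(\R/2\pi\Z)^{n+1}$ \emph{good} if it is not the image of a point of $\mathcal B$. The other points form a set of measure $O(1/N)$. We claim that for good $z$
\begin{equation}\label{e:box}
\|H(z)w\|\ge N^{-A-1}\|w\|,\qquad w\in\Ran\Pi_N.
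\end{equation}
This is immediate in discrete time. In continuous time, take $|\sigma|\le\pi$ and suppose that a unit vector $w$ violates \eqref{e:box}. Let $w(t)=\ee^{tP(z)}w$ and $w_k=\int_0^1\ee^{-2\pi\ii kt}w(t)\,\dd t$. Then
\begin{equation}\label{e:wk}
P(\xi,\sigma+2\pi k)\,w_k=-H(z)w,\qquad k\in\Z.
\end{equation}
By off-diagonal decay, $\|(I-\Pi_{2N})w_k\|_{H^1}$ is smaller than any power of $1/N$. Since $z$ is good, \eqref{e:wk} gives $\|w_k\|\le2/N$ for $|k|\le N^{3/2}$. For the other $k$, we write \eqref{e:wk} as $2\pi\ii kw_k=P(z)w_k+H(z)w$ and use
\[
\sum_k\|P(z)w_k\|^2=\int_0^1\|P(z)w(t)\|^2\,\dd t\le CN^2.
\]
Altogether $\int_0^1\|w(t)\|^2\,\dd t=\sum_k\|w_k\|^2\le CN^{-1/2}$. This is impossible, because $\ee^{-tP(z)}$ is uniformly bounded for $0\le t\le1$.

\smallskip
\emph{Step 4: counting.} Let $\delta=N^{-A-2}$ and $E=\one_{[0,\delta]}(|H|)$. The projector $\Pi'=\Pi_{N+\sqrt N}-\Pi_{N-\sqrt N}$ has rank $O(N^{\nu-1/2})$. If $\Pi'v=0$, off-diagonal decay gives $\|[H(z),\Pi_N]v\|\le\delta\|v\|$. If in addition $z$ is good and $v\in\Ran E(z)$, then by \eqref{e:box}
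\[
\|\Pi_Nv\|\le N^{A+1}\|H(z)\Pi_Nv\|\le\frac2N\|v\|.
\]
So at most $O(N^{\nu-1/2})$ singular values of $\Pi_NE(z)$ exceed $2/N$. This operator has norm at most one and rank $O(N^\nu)$. Its squared Hilbert--Schmidt norm is therefore $O(N^{\nu-1/2})$ for good $z$, and $O(N^\nu)$ for all $z$. By covariance,
\[
\tau(E)=(2N+1)^{-\nu}\int\|\Pi_NE(z)\|_{\rm HS}^2\,\dd z\le CN^{-1/2}.
\]
This proves \eqref{e:wegner} with $\alpha=1/(2A+4)$.
\end{proof}

\subsection{Growth of the linear evolution}

The next proposition replaces spectral perturbation theory.

\begin{proposition}\label{p:growth}
Assume that the wave is spectrally stable and that \eqref{e:wegner} holds. Then, with $\beta=\alpha/2$,
\[
\|\cS^t\|_\beta^\beta\le C(1+t),\qquad t=0,1,2,\dots
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the resolvent.} For $\zeta\in\C$ and $s>0$, let $X=I-\zeta\cS$ and $f_s(\zeta)=\tau\log(X^*X+s^2)$. This function is subharmonic, as in Brown's theory \cite{Brown}, because
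\[
\partial_\zeta\partial_{\bar\zeta}f_s=s^2\,\tau\big(\cS^*(XX^*+s^2)^{-1}\cS\,(X^*X+s^2)^{-1}\big)\ge0.
\]
It is also radial, by translation in $\sigma$. Hence it is a convex nondecreasing function of $\log|\zeta|$. So is its decreasing limit $f_0=\tau\log(X^*X)$ as $s\to0$.

By spectral stability, $G(\zeta)=X^{-1}=\sum_{t\ge0}\zeta^t\cS^t$ converges in norm for $|\zeta|<1$. There $\partial_\zeta f_0=-\tau(G(\zeta)\cS)=0$, so $f_0=0$ in the open unit disc; compare \cite[Proposition~1]{Deninger}. By monotonicity $f_0$ is finite everywhere. By convexity it is continuous, and so $f_0(1)=0$.

Let $\mathcal N_\zeta(y)=\tau(\one_{[0,y]}(|I-\zeta\cS|))$. For $|\zeta|<1$ we obtain from \eqref{e:wegner}
\[
(\log2)\,\mathcal N_\zeta(s)\le f_s(\zeta)-f_0(\zeta)\le f_s(1)-f_0(1)
=\int\log\Big(1+\frac{s^2}{y^2}\Big)\dd\mathcal N_1(y)\le Cs^\alpha.
\]
Since $\beta<\alpha$, it follows that
\begin{equation}\label{e:hardy}
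\sup_{|\zeta|<1}\|G(\zeta)\|_\beta^\beta=\sup_{|\zeta|<1}\int y^{-\beta}\,\dd\mathcal N_\zeta(y)=:C_0<\infty.
\end{equation}

\smallskip
\emph{Step 2: its coefficients.} Cauchy's formula cannot be estimated directly, since $\beta<1$. Substitutes are known in quasi-Banach spaces \cite{Kalton}, and we give a short direct argument. Fix $\varrho\in(0,1)$ and put
\[
b_t=\|(\varrho\cS)^t\|_\beta^\beta,\qquad b=\sup_t\frac{b_t}{1+t}.
\]
Spectral stability gives $b<\infty$. Choose an integer $k\geq1$, depending only on $\beta$, such that $\sum_{l\ge1}(1+lk)\ee^{-\beta lk}\le1/2$. Given $t$, let $L=k(1+t)$ and $x=\ee^{-1/(1+t)}$. Averaging over the $L$-th roots of unity gives
\[
\frac1L\sum_{\zeta^L=1}(x\zeta)^{-t}G(\varrho x\zeta)=(\varrho\cS)^t+\sum_{l\ge1}x^{lL}(\varrho\cS)^{t+lL}.
\]
By \eqref{e:quasi} and \eqref{e:hardy},
\[
b_t\le\ee\,C_0L+b\,(1+t)\sum_{l\ge1}(1+lk)\ee^{-\beta lk}\le(1+t)\Big(\ee\,C_0k+\frac b2\Big).
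\]
Thus $b\le2\ee\,C_0k$. It remains to let $\varrho\to1$.
\end{proof}

\subsection{Modulation symbols}

We now connect $\cL_\xi$ with the Whitham system. For $w=(\psi,\dot M)\in\C^{\nu+m}$ set
\[
\Phi_0w=\psi\cdot\partial u+\dot u[0,\dot M],\qquad\Sigma_\eps w=(\eps^{-1}\psi,\dot M).
\]
As in \cite{BNR,KR}, the scaling $\Sigma_\eps$ accounts for the different sizes of phases and wavenumbers.

\begin{lemma}\label{l:formal}
Assume \eqref{A}. The generalized kernel of $\cL$ in $C^\infty$ is $\Ran\Phi_0$ and has dimension $\nu+m$. There is a unique pair of formal power series $\Phi(\xi)$ and $\Lambda(\xi)$, whose coefficients are linear maps from $\C^{\nu+m}$ to $C^\infty$ and to $\C^{\nu+m}$ respectively, such that
\begin{equation}\label{e:formal}
\cL_\xi\Phi(\xi)=\Phi(\xi)\Lambda(\xi),\qquad(\varpi,\ell_\xi)\,\Phi(\xi)=I,\qquad\Phi(0)=\Phi_0.
\end{equation}
They satisfy
\begin{align}
\Phi(\xi)w&=\psi\cdot\partial u+\dot u[\ii\psi\otimes\xi,\dot M]+O\big(|\xi|^2|\psi|+|\xi||\dot M|\big),\label{e:Phi}\\
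\Sigma_\eps^{-1}\Lambda(\eps\eta)\Sigma_\eps&=\eps\,\cW(\eta)+O(\eps^2).\label{e:Lambda}
\end{align}
\end{lemma}

\begin{proof}
We have $(\varpi,\ell)\Phi_0=I$ and $\cL\Phi_0=\Phi_0\Lambda_0$, where $\Lambda_0w=(\dot\omega[0,\dot M],0)$. Note that $\Lambda_0^2=0$. Put $\cX=\cL(\ker\ell)$. Assumption \eqref{A} shows that $\ker\ell$ is the direct sum of $\cX$ and the span of the $\partial_{\theta_a}u$, and that this span equals $\ker\cL\cap\ker\ell$. Hence $C^\infty=\Ran\Phi_0\oplus\cX$, and $\cL$ is a bijection of $\cX$. This proves the first claim.

We first solve $\cL_\xi\Phi=\Phi\Lambda$ with all higher coefficients of $\Phi$ valued in $\cX$. At a multi-index $k\ne0$ the equation reads
\[
\cL\Phi_k-\Phi_k\Lambda_0-\Phi_0\Lambda_k=R_k,
\]
where $R_k$ is known from lower orders. The component of $R_k$ in $\Ran\Phi_0$ determines $\Lambda_k$. Its component $R_k'$ in $\cX$ determines $\Phi_k=\cL^{-1}R_k'+\cL^{-2}R_k'\Lambda_0$. The solutions with $\Phi(0)=\Phi_0$ are exactly those obtained from this one by right multiplication of $\Phi$ with a formal matrix $I+O(\xi)$. The second condition in \eqref{e:formal} selects exactly one of them.

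Write $\Lambda=(\Lambda^\psi,\Lambda^M)$. Applying $\ell_\xi$ to \eqref{e:formal} and using \eqref{e:key}, we find
\begin{equation}\label{e:row}
\Lambda^M(\xi)w=-\sum_b\big(1-\ee^{-\ii\xi_b}\big)\,\fq_\xi^b(\Phi(\xi)w).
\end{equation}
In particular $\Lambda^M(\xi)(\psi,0)=O(|\xi|^2)$. Let $v_1$ and $\lambda_1$ be the parts of $\Phi(\xi)(\psi,0)$ and $\Lambda^\psi(\xi)(\psi,0)$ that are linear in $\xi$, and let $\dot K=\ii\psi\otimes\xi$. By \eqref{e:prime}, the linear terms of \eqref{e:formal} are
\[
\cL v_1+\cL'[\dot K]=\lambda_1\cdot\partial u,\qquad\ell(v_1)+\ell'[\dot K]=0,\qquad\varpi(v_1)=0.
\]
Comparison with \eqref{e:tangent} gives $v_1=\dot u[\dot K,0]$ and $\lambda_1=\dot\omega[\dot K,0]$. This proves \eqref{e:Phi}. With the same remainder as in \eqref{e:Phi}, it also gives $\Lambda^\psi(\xi)w=\dot\omega[\dot K,\dot M]$ and $\fq_\xi(\Phi(\xi)w)=\dot Q[\dot K,\dot M]$. Inserting the latter in \eqref{e:row} yields \eqref{e:Lambda}.
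\end{proof}

For $J\ge2$, let $\Phi^J$ and $\Lambda^J$ be the truncations of these series at degree $J$. The polynomial $\Lambda^J$ is the symbol of the \emph{linear modulation system of order $J$}. Its time-one map is
\[
B_J=\ee^{\Lambda^J}\ \text{ in continuous time},\qquad B_J=I+\Lambda^J\ \text{ in discrete time}.
\]
The lemma, with Duhamel's formula in continuous time, gives for small $\xi$ and bounded $\eta$
\begin{gather}
\big\|\cS_\xi\Phi^J(\xi)-\Phi^J(\xi)B_J(\xi)\big\|_{H^{\nu+1}}\le C_J|\xi|^{J+1},\label{e:residual}\\
\Sigma_\eps^{-1}B_J(\eps\eta)\Sigma_\eps=I+\eps\,\cW(\eta)+O(\eps^2).\label{e:B}
\end{gather}

\section{Spectral validation of the averaged system}\label{s:validation}

\subsection{Periodic waves of arbitrary period}

We begin with the case without small divisors, in which the formal series converge.

\begin{theorem}\label{t:periodic}
Assume that time is continuous, $\nu=1$ and $\omega\ne0$, and let $K$ be arbitrary. For every $\theta$,
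\begin{equation}\label{e:spectrum}
\spec S^\theta(1/|\omega|)=\big\{\ee^{\lambda/|\omega|}:\ \lambda\in\spec\cL_\xi,\ \xi\in\R^n\big\}.
\end{equation}
Under \eqref{A}, the series $\Phi$ and $\Lambda$ converge for small $\xi$, and the spectrum of $\cL_\xi$ near $0$ is that of $\Lambda(\xi)$. Let $c_1,\dots,c_{m+1}$ be the characteristic speeds in a direction $e$. The eigenvalues of $\Lambda(\eps e)$ can be labeled so that
\[
\lambda_h(\eps e)=-\ii\eps c_h+O\big(|\eps|^{1+1/k_h}\big),
\]
where $k_h$ is the size of the largest Jordan block of $\ii\cW(e)$ associated with $c_h$.
\end{theorem}

For semisimple speeds the remainder is quadratic, as in \cite{KR}. It need not be quadratic otherwise. To see this with $n=1$, append to the system two conserved unknowns that vanish on the wave and obey
\[
\dot x_j=-\tfrac12(y_{j+1}-y_{j-1}),\qquad\dot y_j=x_{j+1}-2x_j+x_{j-1}.
\]
This preserves \eqref{A} and adds the eigenvalues $\pm(2\ii\sin\xi\,(1-\cos\xi))^{1/2}$, which are of size $|\xi|^{3/2}$.

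\begin{proof}
Let $t_0=1/|\omega|$. The operators $S^\theta(t_0)$ are conjugate to one another through the uniformly bounded and invertible maps $S^\theta(t)$, $0\le t\le t_0$. Hence each has the same spectrum as their direct integral. The transforms \eqref{e:bloch} at times $0$ and $t_0$ coincide, and $\ee^{t_0\cL_\xi}$ is norm continuous in $\xi$. So this spectrum is $\bigcup_\xi\spec\ee^{t_0\cL_\xi}$, which contains the right side of \eqref{e:spectrum} and does not contain $0$.

Conversely, suppose that $\ee^{\lambda t_0}$ is not in the right side. Then $(\lambda-\cL_\xi)^{-1}$ is bounded uniformly in $\xi$, by compactness. The operator $\lambda-2\pi\ii\omega p-\cL_\xi$ is unitarily equivalent to $\lambda-\cL_{\xi+2\pi K^Tp}$. So the resolvent of $\cL_\xi$ exists and is bounded on $\lambda+2\pi\ii\Z/t_0$. By the Gearhart--Pr\"uss theorem \cite{Pruss}, on a Hilbert space this is equivalent to $\ee^{\lambda t_0}\notin\spec\ee^{t_0\cL_\xi}$.

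On each Sobolev space, $\cL_\xi$ is a bounded analytic perturbation of $-\omega\partial_\theta$. It has compact resolvent and smooth generalized eigenfunctions. By Lemma~\ref{l:formal}, the eigenvalue $0$ of $\cL$ has multiplicity $m+1$. Apply to $\Phi_0$ the Riesz projector of $\cL_\xi$ for a small disc about $0$, and normalize as in \eqref{e:formal}. This gives an analytic solution of \eqref{e:formal}, whose Taylor series is $(\Phi,\Lambda)$ by uniqueness. The expansion of the eigenvalues follows from \eqref{e:Lambda} and matrix perturbation theory \cite[Chapter~II]{Kato}.
\end{proof}

\subsection{General waves}

We come to the main result. We measure slowly varying families in the norm
\[
\|V\|_{(\eps)}^2=\eps^n\int_{\T^\nu}\sum_j|V_j^\theta|^2\,\dd\theta,
\]
in which a disturbance of amplitude one and width $1/\eps$ has size one.

\begin{theorem}\label{t:main}
Consider a wave of \eqref{e:system} that satisfies \eqref{A}. Assume one of the following:
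\begin{itemize}
\item[(a)] the wave is spectrally stable and \eqref{D} holds;
\item[(b)] the wave is spectrally stable, time is continuous, $\nu=1$ and $\omega\ne0$;
\item[(c)] $\sup_\theta\|S^\theta(t)\|$ grows at most polynomially.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] The Whitham system is weakly hyperbolic at the wave.
\item[(ii)] For every $\kappa\ge1$ and every sufficiently large $J$, the spectral radius of $B_J(\xi)$ is at most $1+|\xi|^\kappa$ for all small $\xi$.
\item[(iii)] Let $T_0>0$, and let $(\psi,\dot M)$ solve \eqref{e:linW} with initial data whose Fourier transform is bounded and compactly supported. For small $\eps>0$ there are exact solutions $V^{\theta}(t)=S^\theta(t)V^{\theta}(0)$ and phases $\psi^\eps_j(t)$ such that, for all integers $0\le t\le T_0/\eps$,
\[
\big\|V(t)-\eps^{-1}\psi^\eps\cdot\partial u-\dot u[\nabla\psi,\dot M]\big\|_{(\eps)}+\big\|\psi^\eps-\psi\big\|_{(\eps)}\le C\eps.
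\]
Here $\psi$, $\nabla\psi$ and $\dot M$ are evaluated at $(\eps t,\eps j)$, and the profiles at $\theta+Kj+\omega t$.
\end{itemize}
\end{theorem}

By Remark~\ref{r:ae}, cases (a) and (b) together cover almost every $(K,\omega)$, for all $n$ and $\nu$ and in both kinds of time. In these cases one nonreal characteristic speed implies exponential instability. By (ii), so does a negative phase diffusion, or any other side-band instability of finite order. The expression subtracted from $V$ in (iii) is the linearization of the modulation ansatz. Statement (iii) thus identifies the velocities of long disturbances, even when there is no eigenvalue curve to differentiate.

\begin{proof}
\emph{Step 1: (ii) implies (i).} Nonreal speeds come in conjugate pairs. If a speed $c$ in a direction $e$ has $\operatorname{Im}c>0$, then by \eqref{e:B} the matrix $B_J(\eps e)$ has an eigenvalue of modulus $1+\eps\operatorname{Im}c+o(\eps)$. This contradicts (ii) with $\kappa=2$.

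\smallskip
\emph{Step 2: reduction of (iii).} Let $\widehat W(T,\eta)$ be the Fourier transform of $(\psi,\dot M)$, supported in $|\eta|\le R$. Define
\[
w_0(\eps\eta)=\eps^{-n}\Sigma_\eps\widehat W(0,\eta),\qquad w_t(\xi)=B_J(\xi)^tw_0(\xi).
\]
For $|\eta|\le R$ and $t\le T_0/\eps$, estimate \eqref{e:B} gives
\begin{equation}\label{e:Bt}
\Sigma_\eps^{-1}B_J(\eps\eta)^t\,\Sigma_\eps=\ee^{\eps t\cW(\eta)}+O(\eps).
\end{equation}
Hence $w_t(\eps\eta)=\eps^{-n}\Sigma_\eps(\widehat W(\eps t,\eta)+O(\eps))$. Let $\eps^{-1}\psi_j^\eps(t)$ consist of the first $\nu$ components of $\int\ee^{\ii\xi\cdot j}w_t(\xi)\,\dd\xi$. A Bloch transform of size $O(\eps^{1-n})$ supported in $|\xi|\le R\eps$ has norm $O(\eps)$ in $\|\cdot\|_{(\eps)}$. So, by \eqref{e:Phi}, the family with Bloch transform $\Phi^Jw_t$ satisfies the estimate in (iii). It is therefore enough to find, for some $J$, an exact solution such that
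\begin{equation}\label{e:goal}
\int\big\|\check V_t(\xi)-\Phi^J(\xi)w_t(\xi)\big\|^2\,\dd\xi\le C\eps^2.
\end{equation}

\smallskip
\emph{Step 3: case (b).} By Theorem~\ref{t:periodic} we may take $J=\infty$ in Step~2. Then $\Phi w_t$ is itself an exact solution, which proves (iii). Spectral stability implies that $\ee^{\Lambda(\xi)}$ has spectral radius at most one. Moreover $B_J=\ee^\Lambda+O(|\xi|^{J+1})$. On bounded sets of matrices of size $\nu+m$, the spectrum is H\"older continuous with exponent $1/(\nu+m)$. This proves (ii).

\smallskip
\emph{Step 4: an error estimate in cases (a) and (c).} There are $\beta\in(0,1]$ and $k\ge0$, independent of $J$, such that
\begin{equation}\label{e:poly}
\|\cS^t\|_\beta^\beta\le C(1+t)^k.
\end{equation}
In case (a) this follows from Propositions~\ref{p:wegner} and~\ref{p:growth}. In case (c) it holds with $\beta=1$, because $\tau$ is finite. Let $\varphi_0,\dots,\varphi_L$ be symbols that satisfy
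\[
\sup_\xi\|\cS_\xi\varphi_t(\xi)-\varphi_{t+1}(\xi)\|_{H^{\nu+1}}\le\delta,\qquad0\le t<L,
\]
and set $D_t=\cS^t\Op(\varphi_0)-\Op(\varphi_t)\,\cU^t$. By \eqref{e:Op},
\[
D_0=0,\qquad D_{t+1}=\cS D_t+\Op(\cS_\xi\varphi_t-\varphi_{t+1})\,\cU^{t+1}.
\]
We sum this recursion and use \eqref{e:quasi}, \eqref{e:Op} and \eqref{e:poly}. The result is
\begin{equation}\label{e:D}
\|D_t\|_\beta^\beta\le CL^{k+1}\delta^\beta,\qquad0\le t\le L.
\end{equation}

\smallskip
\emph{Step 5: proof of (ii).} Fix $J$ such that $\beta J>\kappa\,(n(\nu+m)+2k+2)$. Suppose that there are arbitrarily small $\xi_0$ for which $B_J(\xi_0)$ has spectral radius larger than $1+\eps^\kappa$, where $\eps=|\xi_0|>0$. Let $\Xi$ be the ball of radius $c\,\eps^{\kappa(\nu+m)}$ about $\xi_0$, with $c$ small. By H\"older continuity of the spectrum, for $\xi\in\Xi$ the matrix $B_J(\xi)$ has an eigenvalue $\mu(\xi)$ with $|\mu(\xi)|\ge1+\eps^\kappa/2$. Choose it measurably, together with a unit eigenvector $w(\xi)$. Put
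\[
L=\lceil\eps^{-2\kappa}\rceil,\qquad\varphi_t(\xi)=\one_\Xi(\xi)\,\mu(\xi)^{t-L}\,\Phi^J(\xi)w(\xi).
\]
By \eqref{e:residual}, Step~4 applies with $\delta=C\eps^{J+1}$. By \eqref{e:Op} and the injectivity of $\Phi_0$,
\[
\|\Op(\varphi_0)\|\le C\ee^{-c\eps^{-\kappa}},\qquad\|\Op(\varphi_L)\|\le C,\qquad\|\Op(\varphi_L)\|_2^2\ge c|\Xi|.
\]
Now $\|X\|_2^2\le\|X\|^{2-\beta}\|X\|_\beta^\beta$ for every $X$, and $\Op(\varphi_L)\,\cU^L=\cS^L\Op(\varphi_0)-D_L$. Therefore
\[
c\,\eps^{\kappa n(\nu+m)}\le\|\Op(\varphi_L)\|_\beta^\beta\le C\eps^{-2\kappa(k+1)}\Big(\ee^{-c\beta\eps^{-\kappa}}+\eps^{\beta(J+1)}\Big).
\]
By the choice of $J$, this fails for small $\eps$.

\smallskip
\emph{Step 6: proof of (iii).} Now take
\[
L=\lfloor T_0/\eps\rfloor,\qquad\varphi_t(\xi)=\one_{|\xi|\le R\eps}\,\Phi^J(\xi)B_J(\xi)^t.
\]
By \eqref{e:Bt}, $\|B_J(\xi)^t\|\le C/\eps$ on the support. Hence $\|\Op(\varphi_t)\|\le C/\eps$, and Step~4 applies with $\delta=C\eps^J$. Let $A=n+3$, and choose $J$ so large that \eqref{e:D} gives $\|D_t\|_\beta^\beta\le\eps^{3A+1}$. By Chebyshev's inequality, the projectors $E_t=\one_{[0,\eps^A]}(|D_t|)$ satisfy $\tau(I-E_t)\le\eps^{2A+1}$. Let $E\in\cM$ be the projector on the intersection of their ranges. Then
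\[
\|D_tE\|\le\eps^A\quad(0\le t\le L),\qquad\tau(I-E)\le\sum_t\tau(I-E_t)\le C\eps^{2A}.
\]
The family $D_t(z)$ depends on $\sigma$ only through the factor $\ee^{-\ii t\sigma}$. So $E=E(\xi)$ does not depend on $\sigma$.

Regard $w_0(\xi)$ as a constant function on $\T^\nu$. Let $V$ be the exact solution with initial data
\[
\check V_0(\xi)=\Op(\varphi_0)(\xi)\,E(\xi)\,w_0(\xi).
\]
Translations fix constants, and $\Op(\varphi_t)(\xi)w_0(\xi)=\Phi^J(\xi)w_t(\xi)$. The definition of $D_t$ therefore gives
\[
\big\|\check V_t(\xi)-\Phi^J(\xi)w_t(\xi)\big\|\le\eps^A|w_0(\xi)|+C\eps^{-1}\big\|(I-E(\xi))w_0(\xi)\big\|.
\]
The block $(I-E(\xi))_{00}$ is a nonnegative matrix, so
\[
\int\big\|(I-E(\xi))w_0(\xi)\big\|^2\,\dd\xi\le\tau(I-E)\,\sup|w_0|^2.
\]
Since $\sup|w_0|\le C\eps^{-n-1}$, the left side of \eqref{e:goal} is at most $C\eps^{2(A-n-2)}=C\eps^2$.
\end{proof}

\begin{remark}
The exponential instability given by the theorem is also nonlinear. A map $V\mapsto\mathsf LV+O(\|V\|^2)$ on a Banach space has an unstable fixed point at $0$ if $\mathsf L$ has spectral radius larger than one \cite[Theorem~5.1.5]{Henry}. Apply this on $C^0(\T^\nu;\ell^2)$ to the time-one map for perturbations, composed with the shift of the phase by $\omega$. It follows that arbitrarily small $\ell^2$ perturbations of suitable translates of the wave grow to a fixed size.
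\end{remark}

\section{Conclusions and remarks}\label{s:conclusion}

We have shown that small divisors do not break the link between spectral stability and Whitham's equations, for almost all frequencies. Assumption \eqref{A} is the kind of solvability on which Nash--Moser constructions rest, and checking it for a given model is a separate problem. The following example shows that it can hold with large variable coefficients, on both sides of the hyperbolicity criterion.

Let $n=1$, $\nu=2$ and $m=0$, and let $K\in\R^2$ be Diophantine. Let $g$ be any smooth map from $\T^2$ to positive definite symmetric matrices, let $\mathsf C$ be a constant real symmetric matrix, and let $\mathsf J=\operatorname{diag}(1,\pm1)$. For $U_j\in\T^2$ consider
\[
\dot U_j=\omega+\mathsf J\Big(g(U_j)y_j-g(U_{j-1})y_{j-1}+\tfrac12\mathsf C\,(y_j+y_{j-1})\Big),\qquad
y_j=\frac{\sin2\pi(U_{j+1}-U_j-K)}{2\pi},
\]
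where the sine acts on each component. The profile $u(\theta)=\theta$ gives a wave. With $\mathsf D=T_K-I$,
\[
\cL=-\omega\cdot\partial+\mathsf J\Big(-\mathsf D^*g\,\mathsf D+\tfrac12\mathsf C\,(T_K-T_{-K})\Big),\qquad
-\operatorname{Re}\langle\mathsf Jv,\cL v\rangle=\langle g\,\mathsf Dv,\mathsf Dv\rangle.
\]
In \eqref{A}, averaging determines $\dot\omega=-\int f$. Since $K$ is Diophantine, the remaining right side is $\mathsf D^*f_1$ with $f_1$ smooth. The energy identity, applied to derivatives of $v$, gives by induction $\|\mathsf Dv\|_{H^s}\le C_s\|f_1\|_{H^s}$ for all $s$. These bounds also hold for Galerkin approximations with mean zero. The Diophantine condition then gives a smooth solution, unique up to constants. So \eqref{A} holds. Averaging \eqref{e:tangent} gives $\cW(\eta)=\ii\eta\,\mathsf J\mathsf C$. If $\mathsf J=I$, the $\ell^2$ norm of linearized solutions does not increase, and statement (iii) applies. If $\mathsf J=\operatorname{diag}(1,-1)$ and $\mathsf C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the speeds are $\pm\ii$. The wave is then exponentially unstable for almost every $(K,\omega)$, whatever $g$ is.

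The natural final statement would be that \eqref{A} and spectral stability suffice for \emph{every} $(K,\omega)$. We have not proved it. Outside cases (a) and (b), a loss of hyperbolicity is only shown to cause superpolynomial growth. This concerns standing waves, and also the time-periodic multiphase waves constructed by Kriecherbauer \cite{Kriecherbauer}. Condition \eqref{D} enters only through \eqref{e:wegner}, so any other proof of that estimate would settle these cases.

Finally, statement (iii) is averaged over the phase and requires a small correction of the initial data. We do not know whether either restriction can be removed when spectral stability is the only information on the evolution.

\end{document}
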